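\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Tr{{\mathrm{Tr}}}
\def\supp{{\mathrm{supp}\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title[Menon-Hadamard difference sets]{Menon-Hadamard difference sets with new odd parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the odd integers $m$ for which there is a $(4m^2,2m^2-m,m^2-m)$ difference set. Since the work of Chen (1997), the known values have been $m=3^bt^2$ and the single value $m=5$ found by Smith. We give a construction with new values of $m$. Let $x>1$ and $y$ be odd integers of the form $3^bt^2$, and suppose that $q=500x^2-1$ is a prime power. We show that there is a Menon-Hadamard difference set with $m=25xyq$ in a group having an abelian normal subgroup of index $4$. Taking $x=9$, we obtain infinitely many odd $m$ whose square-free part is the prime $40499$. If Bunyakovsky's conjecture holds, then infinitely many primes occur as square-free parts in this way. The proof cuts a difference set built from projective sets of type Q into $q+1$ pieces, and attaches to each piece a Paley sequence in one of the $q+1$ directions of the affine plane of order $q$.
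\end{abstract}

\maketitle

\section{Introduction}

A $k$-subset $D$ of a group $G$ of order $v$ is a {\it $(v,k,\lambda)$ difference set} if every nonidentity element of $G$ can be written in exactly $\lambda$ ways as $xy^{-1}$ with $x,y\in D$. It is a {\it Menon-Hadamard difference set} if $(v,k,\lambda)=(4m^2,2m^2-m,m^2-m)$ for a positive integer $m$. Such a set is equivalent to a Hadamard matrix developed over $G$; see \cite{DJ} for a survey. The first question about these sets is which values of $m$ occur. Examples with parameters $m_1$ and $m_2$ give one with parameter $2m_1m_2$ by the Kronecker product, but an odd value can never be reached in that way. This paper is about odd $m$.

We recall what is known in this case. Turyn \cite{T84} proved a product theorem which keeps the Sylow $2$-subgroup of order $4$, and obtained $m=3^b$. Xia \cite{X} obtained $m=p^2$ for the primes $p\equiv 3\pmod 4$ (see also \cite{XC}), and van Eupen and Tonchev \cite{ET} obtained $m=25$. Wilson and Xiang \cite{WX97} reduced the case $m=p^2$ to finding four projective sets of type Q compatible with a spread of $\mathrm{PG}(3,p)$, and Chen \cite{Ch97} found such sets for every odd $p$. To state the outcome, we call an abelian group {\it admissible} if it is a direct product, possibly empty, of copies of $\Z_3^2$ and of groups $\Z_p^4$ with $p$ an odd prime.

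\begin{theorem}[\cite{T84,Ch97}]\label{thm:known}
The direct product of a group of order $4$ and an admissible group contains a Menon-Hadamard difference set. Thus every $m=3^bt^2$ with $b\ge 0$ and $t$ odd occurs.
\end{theorem}

Momihara and Xiang \cite{MX} later gave two much more general constructions of sets of type Q, which lead to the same values of $m$.

Several nonexistence theorems suggest that the list in Theorem~\ref{thm:known} is hard to extend. McFarland showed that an abelian group of order $4p^2$, with $p>3$ a prime, contains no Menon-Hadamard difference set \cite{M89}. He also showed that the square-free part of $m$ divides $6$ for every abelian example with multiplier $-1$ \cite{M90}. Ray-Chaudhuri and Xiang \cite{RX} excluded the abelian groups $\Z_2^2\times P$ with $|P|=p^{2\alpha}$, $\alpha$ odd and $p\equiv 1\pmod 4$. Among nonabelian groups, Smith \cite{Sm} found an example with $m=5$. The groups of order $4p^2$ were then studied by Iiams \cite{I}, and Schmidt \cite{Sc} has recently proved that none of them contains a Menon-Hadamard difference set when $p\equiv 3\pmod 4$ and $p\ge 7$. As far as we know, $m=5$ is the only odd value in the literature which is not covered by Theorem~\ref{thm:known}.

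The purpose of this paper is to construct infinitely many others. For a prime power $q\equiv 3\pmod 4$, let
\[
G_q=(\F_{q^2},+)\rtimes\langle\sigma\rangle,
\]
where $\sigma$ has order $4$ and acts as multiplication by a square root of $-1$. This is a group of order $4q^2$.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be admissible groups with $|X|>1$, and assume that $q=500|X|-1$ is a prime power. Then
\[
G_q\times\Z_5^4\times X\times Y
\]
contains a Menon-Hadamard difference set. Its parameter is the odd integer $m=25q\sqrt{|X||Y|}$.
\end{theorem}

For $X=\Z_3^4$ we get the prime $q=40499$.

\begin{corollary}\label{cor:main}
There is a Menon-Hadamard difference set with $m=40499\cdot 3^b(15t)^2$ for every $b\ge 0$ and every odd $t$.
\end{corollary}

So the square-free part of an odd $m$ can have a prime factor greater than $5$. Note that when $q$ is a prime, the direct factor $G_q$ contains no Menon-Hadamard difference set by \cite{Sc}.

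The proof has two steps. In Section~\ref{sec:lift}, we show that a Menon-Hadamard difference set in $\Z_4\times M$ lifts to $G_q\times M$ if it can be cut into $q+1$ pieces which are matched in ``couples''. Giving one direction of a vector space to each coset is the idea of McFarland \cite{M73}, which Dillon \cite{D85} carried over to nonabelian groups. The functions that we put on the cosets are built from Paley sequences, and are closely related to the regular sets of matrices of Seberry and Whiteman \cite{SW}. What is new is that each direction is used on several cosets, and that the action of $\sigma$ allows the number of these cosets to be a nonsquare. In Section~\ref{sec:split}, we cut up a difference set of Theorem~\ref{thm:known} in the required way. The pieces come from the identity $5=2^2+1^2$, and they have so few constraints that the problem becomes one of partitioning a set into pairs with prescribed sums and signs.

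Two limits of the result should be stated. Our groups are nonabelian, and we do not decide whether Theorem~\ref{thm:known} gives all odd $m$ for abelian groups. Also, we cannot prove that Theorem~\ref{thm:main} applies to infinitely many $q$. This would follow from Bunyakovsky's conjecture for the polynomial $500(2t+1)^4-1$. Corollary~\ref{cor:main} does not depend on any conjecture.

\section{Preliminaries}

\subsection{Group rings and characters}
We identify a function $f:G\to\C$ on a finite group with the element $\sum_g f(g)g$ of $\C[G]$, and put $f^*=\sum_g\overline{f(g)}g^{-1}$. Products and powers of functions are always taken in the group ring, and a subset is identified with its indicator function. If a group is written additively, then $[x]$ denotes the element $x$ regarded as a member of the group ring. We call a sum of functions {\it disjoint} if its terms have pairwise disjoint supports.

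A group $G$ of order $4m^2$ contains a Menon-Hadamard difference set if and only if there is a function $F:G\to\{1,-1\}$ with
\begin{equation}\label{eq:had}
FF^*=|G|.
\end{equation}
The difference set is the smaller of the two level sets of $F$.

Let $q\equiv 3\pmod 4$ be a prime power, let $\eta$ be the quadratic character of $\F_q$, and let $\psi$ be the canonical additive character of $\F_q$. The additive characters of $\F_{q^2}$ are $\psi_\alpha(x)=\psi(\Tr_{q^2/q}(\alpha x))$, $\alpha\in\F_{q^2}$. For $\theta\in\F_{q^2}^\ast$, define $\Phi_\theta:\F_{q^2}\to\{1,-1\}$ by
\[
\Phi_\theta(x)=\begin{cases}
1,&\mbox{if $\Tr_{q^2/q}(\theta x)=0$,}\\
\eta(\Tr_{q^2/q}(\theta x)),&\mbox{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:paley}
We have $\psi_0(\Phi_\theta)=q$. For $\alpha\ne 0$,
\[
|\psi_\alpha(\Phi_\theta)|^2=\begin{cases}
q^2(q+1),&\mbox{if $\alpha\in\theta\F_q^\ast$,}\\
0,&\mbox{otherwise.}
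\end{cases}
\]
\end{lemma}

\begin{proof}
The function $\Phi_\theta$ is constant on the cosets of $\{x\,|\,\Tr_{q^2/q}(\theta x)=0\}$. Hence $\psi_\alpha(\Phi_\theta)=0$ unless $\alpha=\lambda\theta$ with $\lambda\in\F_q$. The value is $q$ for $\lambda=0$, and $q(1+\eta(\lambda)\gamma)$ for $\lambda\ne0$, where $\gamma$ is the quadratic Gauss sum of $\F_q$. Since $\gamma^2=\eta(-1)q=-q$ by \cite[Theorem~5.12]{LN97}, we have $|1\pm\gamma|^2=q+1$.
\end{proof}

\subsection{Known results on sets of type Q}\label{sec:typeQ}
Let $p$ be an odd prime. A {\it spread} of $\Z_p^4$ is a set of $p^2+1$ subgroups of order $p^2$ which meet pairwise in $0$. Every nontrivial character of $\Z_p^4$ is trivial on exactly one member of a spread. A subset of $\Z_p^4\setminus\{0\}$ is of {\it type Q} if it is closed under nonzero scalars, has size $(p^4-1)/4$, and has all its nontrivial character values in $\{(p^2-1)/4,(-3p^2-1)/4\}$. We will use the following theorem of Chen; see also \cite[Section~3]{MX}.

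\begin{theorem}[\cite{Ch97}]\label{thm:chen}
For every odd prime $p$, there are a spread $\{L_0,\ldots,L_{p^2}\}$ of $\Z_p^4$ and pairwise disjoint sets $C_0,C_1,C_2,C_3$ of type Q such that
\[
C_0\cup C_2\cup\{0\}=\bigcup_{i<p^2/2}L_i,\qquad
C_1\cup C_3\cup\{0\}=\bigcup_{i>p^2/2}L_i.
\]
\end{theorem}

We need the constructions of Wilson and Xiang \cite{WX97} and of Turyn \cite{T84} in the following form. A {\it Turyn system} on an abelian group $X$ of odd order is a list $(g_1,g_2,g_3,g_4)$ of functions $X\to\{0,1,-1\}$ such that
\begin{itemize}
\item[(a)] $g_k(-x)=g_k(x)$ for all $k$ and $x$;
\item[(b)] the supports of $g_1$ and $g_4$ partition $X$, and so do those of $g_2$ and $g_3$;
\item[(c)] $g_1g_2=g_3g_4=0$ and $g_1^2+g_2^2=g_3^2+g_4^2=|X|$ in $\Z[X]$.
\end{itemize}
Condition (c) says that each character vanishes on one of $g_1,g_2$ and takes the value $\pm\sqrt{|X|}$ on the other, and likewise for $g_3,g_4$.

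\begin{proposition}\label{prop:turyn}
\begin{itemize}
\item[(1)] In the notation of Theorem~\ref{thm:chen}, the functions
\[
f_1=\sum_{i>p^2/2}(-1)^iL_i,\quad f_2=C_1-C_3,\quad
f_3=\sum_{i<p^2/2}(-1)^iL_i,\quad f_4=C_0-C_2
\]
form a Turyn system on $\Z_p^4$. Moreover, every nonzero element of $\Z_p^4$ has coefficient $\pm p^2$ in $f_1^2+f_4^2$ and in $f_2^2+f_3^2$.
\item[(2)] If $(f_k)$ and $(g_k)$ are Turyn systems on $Z$ and $X$, respectively, then
\begin{equation}\label{eq:product}
\begin{aligned}
h_1&=f_1g_1+f_4g_2,&\qquad h_2&=f_2g_1+f_3g_2,\\
h_3&=f_3g_3+f_2g_4,& h_4&=f_4g_3+f_1g_4
\end{aligned}
\end{equation}
form a Turyn system on $Z\times X$.
\item[(3)] Every admissible group has a Turyn system.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Each half of the spread has an odd number $(p^2+1)/2$ of members. So $f_1$ and $f_3$ take values $\pm1$ at $0$, and (a) and (b) hold. The trivial character sends $f_3$ to $p^2$ and $f_4$ to $0$. Let $\chi$ be nontrivial, and let $L_i$ be the member of the spread on which it is trivial. If $i<p^2/2$, then $\chi(f_3)=\pm p^2$ and $\chi(C_0)+\chi(C_2)=(p^2-1)/2$, which forces $\chi(f_4)=0$. If $i>p^2/2$, then $\chi(f_3)=0$ and $\chi(C_0)+\chi(C_2)=-(p^2+1)/2$, which forces $\chi(f_4)=\pm p^2$. The same argument applies to $f_1,f_2$ with the two halves exchanged. This proves (c). Comparing character values, we also get
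\[
f_1^2+f_4^2=p^2\Big(2\sum_{i>p^2/2}L_i-\Z_p^4\Big),\qquad
f_2^2+f_3^2=p^2\Big(2\sum_{i<p^2/2}L_i-\Z_p^4\Big),
\]
which gives the last assertion.

(2) Each sum in \eqref{eq:product} is disjoint, and (a) and (b) are inherited. Since $g_1g_2=0$, we have $h_1h_2=f_1f_2g_1^2+f_3f_4g_2^2=0$ and
\[
h_1^2+h_2^2=(f_1^2+f_2^2)g_1^2+(f_3^2+f_4^2)g_2^2=|Z||X|.
\]
The computation for $h_3,h_4$ is the same.

(3) The trivial group has the system $(1,0,1,0)$. If $L_0,\ldots,L_3$ are the subgroups of order $3$ of $X=\Z_3^2$, then
\[
(X-L_0-L_1,\ L_2-L_3,\ X-L_2-L_3,\ L_0-L_1)
\]
is a Turyn system on $X$. Now apply (1) and (2).
\end{proof}

\section{A lifting construction}\label{sec:lift}
Throughout this section, $q\equiv3\pmod 4$ is a prime power, $M$ is an abelian group of odd order, and
\[
\tau=\sigma^2,\qquad T=\langle\sigma\rangle\times M,\qquad T_0=\langle\tau\rangle\times M.
\]
We regard $T$ as a complement to $\F_{q^2}$ in $G_q\times M$. For $R\in\Z[T]$, let $(R)_0$ and $(R)_1$ be the parts of $R$ supported on $T_0$ and on $T_0\sigma$, respectively. We call $(R,R')$, with $R,R'\in\Z[T]$, a {\it couple of weight $n$} if
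\begin{equation}\label{eq:couple}
(RR^*)_0=(R'R'^*)_0=n,\qquad (RR'^*)_1=0.
\end{equation}
We say that a function {\it splits into} the couples $(R_j,R_j')$ if it is the disjoint sum of all the $R_j$ and $R_j'$.

\begin{remark}\label{rem:couple}
{\em If $R=A+B\sigma$ and $R'=A'+B'\sigma$ with $A,A',B,B'\in\Z[T_0]$, then \eqref{eq:couple} reads
\[
AA^*+BB^*=A'A'^*+B'B'^*=n,\qquad \tau AB'^*+BA'^*=0.
\]
Multiplying the last equation by $\tau$ shows that these conditions are unchanged when $(A,A')$ and $(B,B')$ are interchanged.}
\end{remark}

The next theorem reduces our problem to splitting a known difference set.

\begin{theorem}\label{thm:lift}
Let $H:T\to\{1,-1\}$ satisfy $HH^*=|T|$. Assume that $|T|=n(q+1)$ and that $H$ splits into $(q+1)/2$ couples of weight $n$. Then $G_q\times M$ contains a Menon-Hadamard difference set.
\end{theorem}

\begin{proof}
Let $i\in\F_{q^2}$ be the square root of $-1$ by which $\sigma$ acts. Since $i\notin\F_q$ and $i^2\in\F_q$, we can choose $\theta_1,\ldots,\theta_{(q+1)/2}$ such that the elements $\theta_j$ and $i\theta_j$ represent all cosets of $\F_q^\ast$ in $\F_{q^2}^\ast$. Let $(R_j,R_j')$ be the couples, and define
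\[
F=\sum_{j=1}^{(q+1)/2}\big(\Phi_{\theta_j}R_j+\Phi_{i\theta_j}R_j'\big)\in\Z[G_q\times M].
\]
The supports of the $R_j$ and $R_j'$ partition $T$, so all coefficients of $F$ are $\pm1$.

Let $E_0\in\C[\F_{q^2}]$ be the primitive idempotent belonging to $\psi_0$, and let $E_\theta$, for $\theta\ne0$, be the sum of those belonging to the $\psi_\alpha$ with $\alpha\in\theta\F_q^\ast$. All these idempotents are fixed by $*$ and commute with $T_0$. Conjugation by $\sigma$ interchanges $E_\theta$ and $E_{i\theta}$. Hence $E_0$ and the $E_{\theta_j}+E_{i\theta_j}$ are central idempotents of $\C[G_q\times M]$ with sum $1$. It is enough to check \eqref{eq:had} after multiplying by each of them.

By Lemma~\ref{lem:paley}, we have $E_0F=qE_0H$. Thus $E_0FF^*=q^2|T|E_0$.

Now fix $j$, and write $E,\Phi,R$ for $E_{\theta_j},\Phi_{\theta_j},R_j$ and $E',\Phi',R'$ for $E_{i\theta_j},\Phi_{i\theta_j},R_j'$. Lemma~\ref{lem:paley} gives
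\[
(E+E')F=\Phi ER+\Phi'E'R'.
\]
For every $U\in\Z[T]$, we have $EUE=E(U)_0$ and $EUE'=E(U)_1$, and similarly with $E$ and $E'$ interchanged. By \eqref{eq:couple},
\[
ERR^*E=nE,\qquad E'R'R'^*E'=nE',\qquad ERR'^*E'=E'R'R^*E=0.
\]
Therefore, by Lemma~\ref{lem:paley} again,
\[
(E+E')FF^*=n(\Phi\Phi^*E+\Phi'\Phi'^*E')=nq^2(q+1)(E+E')=q^2|T|(E+E').
\]
So $FF^*=q^2|T|=|G_q\times M|$.
\end{proof}

\begin{remark}
{\em In Theorem~\ref{thm:lift}, the weight $n$ is odd, and it is a sum of two squares by Remark~\ref{rem:couple}. If $q>3$, then $q+1$ is not a square, and hence neither is $n$. The least possible weight is therefore $5$. This accounts for the factor $\Z_5^4$ in Theorem~\ref{thm:main}.}
\end{remark}

\section{Splitting a difference set into couples}\label{sec:split}

\subsection{The Setting}\label{subsec:set}
Let $X$ and $Y$ be admissible groups with $|X|\ge81$. Put
\[
Z=\Z_5^4,\qquad W=Z\times X,\qquad w=|W|,\qquad N=\frac{125(|X|-1)}{4}.
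\]
We write $W$ additively and regard $Z$ as a subgroup. Since $|X|$ is an odd square, $N$ is even; also $N\ge2500$. We use the notation of Section~\ref{sec:lift} with $M=W\times Y$.

Let $(h_1,h_2,h_3,h_4)$ be the Turyn system on $W$ obtained by \eqref{eq:product} from the system of Proposition~\ref{prop:turyn}~(1) on $Z$ and any Turyn system on $X$. It has the following properties, which are verified in the appendix.
\begin{itemize}
\item[(P1)] Each $\supp h_k$ contains exactly $(w-1)/2$ nonzero elements. Apart from $0$, the supports of $h_1$ and $h_2$ coincide, and so do those of $h_3$ and $h_4$.
\item[(P2)] There are nonzero $a,b\in Z$ with $a\in\supp h_1$ and $b\in\supp h_4$.
\item[(P3)] For each $h\in\{h_1,h_2,h_3,h_4\}$, there is a union $\Omega\subseteq\supp h$ of cosets of $Z$ such that $|\Omega|=5N$, $\Omega\cap(-\Omega)=\emptyset$, and
\[
\rho(c):=\frac1{|\Omega|}\sum_{z\in\Omega}h(z)h(z+c)=\pm\frac1{25}\quad\mbox{for all $c\in Z\setminus\{0\}$.}
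\]
\end{itemize}
We fix $a$ and $b$ as in (P2).

Let $(g_1,g_2,g_3,g_4)$ be a Turyn system on $Y$. Put $\kappa_1=\kappa_2=1$, $\kappa_3=\kappa_4=-1$, and
\[
e_k=g_k(1+\kappa_k\tau),\qquad \pi_k=\frac{e_k^2}{4|Y|},\qquad k=1,2,3,4.
\]
Each character of $\langle\tau\rangle\times Y$ takes the value $\pm2\sqrt{|Y|}$ on one $e_k$ and vanishes on the other three. So the $\pi_k$ are orthogonal idempotents of $\Q[\langle\tau\rangle\times Y]$ with sum $1$, and
\begin{equation}\label{eq:ek}
e_k^*=e_k,\qquad \pi_ke_k=e_k,\qquad \tau\pi_k=\kappa_k\pi_k,\qquad e_ke_l=0\quad(k\ne l).
\end{equation}
By (b), the functions $P=e_1+e_4$ and $P'=e_2+e_3$ take only the values $\pm1$ on $\langle\tau\rangle\times Y$. Define
\begin{equation}\label{eq:H}
H=(h_1+h_2\sigma)P+(h_4+h_3\sigma)P'.
\end{equation}
By (b) again, $H$ takes only the values $\pm1$ on $T$. Since $PP'=0$ and $P^2+P'^2=4|Y|$, condition (c) gives $HH^*=4w|Y|=|T|$.

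We expand \eqref{eq:H} as
\[
H=\sum_{\epsilon=0}^1\sum_{k=1}^4h_{\epsilon,k}\,e_k\,\sigma^\epsilon,
\]
where $(h_{0,1},\ldots,h_{0,4})=(h_1,h_4,h_4,h_1)$ and $(h_{1,1},\ldots,h_{1,4})=(h_2,h_3,h_3,h_2)$. The {\it layer} $(\epsilon,k)$ is a copy of $\supp h_{\epsilon,k}$, and the eight layers are regarded as disjoint sets. To a point $z$ of the layer $(\epsilon,k)$ we attach the {\it atom}
\[
h_{\epsilon,k}(z)\,[z]\,e_k\,\sigma^\epsilon.
\]
Then $H$ is the disjoint sum of all atoms. (Some atoms are zero when $Y$ is trivial, which does no harm.) A {\it pair} is a set of two distinct points $z,z'$ of one layer $(\epsilon,k)$. It has {\it sum} $c=z+z'$, {\it sign} $s=h_{\epsilon,k}(z)h_{\epsilon,k}(z')$, and {\it label} $(c,s)$.

\subsection{The Construction}\label{subsec:const}
Our aim is the following theorem.

\begin{theorem}\label{thm:split}
The function $H$ in \eqref{eq:H} splits into $2w/5$ couples of weight $5|Y|$.
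\end{theorem}

We first describe sets of atoms which can be regrouped into couples, and then show that the layers can be partitioned into such sets. All our couples come from the next lemma.

\begin{lemma}\label{lem:basic}
Let $\epsilon\in\{0,1\}$, $c\in W$ and $s_1,\ldots,s_4\in\{1,-1\}$. For each $k$, let $\{z_k,z_k'\}$ be a pair with label $(c,s_k)$ in the layer $(\epsilon,k)$, and put
\[
A=\sum_{k=1}^4h_{\epsilon,k}(z_k)[z_k]e_k,\qquad
A'=\sum_{k=1}^4h_{\epsilon,k}(z_k')[z_k']e_k.
\]
Assume that $B,B'\in\Z[T_0]$ satisfy
\begin{equation}\label{eq:BB}
BB^*=|Y|,\qquad BB'=-|Y|\,\tau\,[c]\sum_{k=1}^4s_k\pi_k.
\end{equation}
Then $(A\sigma^\epsilon+B\sigma^{1-\epsilon},\,A'\sigma^\epsilon+B'\sigma^{1-\epsilon})$ is a couple of weight $5|Y|$.
\end{lemma}

\begin{proof}
Let $\delta=[c]\sum_ks_k\pi_k$, so that $\delta\delta^*=1$. By \eqref{eq:ek}, we have $AA^*=\sum_ke_k^2=4|Y|$ and $A'=\delta A^*$. Multiplying the second equation of \eqref{eq:BB} by $B^*$ gives $B'=-\tau\delta B^*$. Hence $AA^*+BB^*=A'A'^*+B'B'^*=5|Y|$, and
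\[
\tau AB'^*+BA'^*=-\delta^*AB+\delta^*AB=0.
\]
The statement follows from Remark~\ref{rem:couple}.
\end{proof}

Let $J$ be $\{1,2\}$ or $\{3,4\}$. A {\it cell on side $\epsilon$ with sum $c$} consists of ten disjoint pairs, all with sum $c$:
\begin{itemize}
\item for each $k\in\{1,2,3,4\}$, two {\it major} pairs in the layer $(\epsilon,k)$, with a common sign $s_k$;
\item for each $k\in J$, one {\it minor} pair in the layer $(1-\epsilon,k)$, with sign $t_k$.
\end{itemize}
We require that
\begin{equation}\label{eq:cell}
s_k=-\kappa_kt_k\quad\mbox{for $k\in J$},\qquad s_k=\nu\quad\mbox{for $k\notin J$},
\end{equation}
for some $\nu\in\{1,-1\}$. The cell has {\it type I} if $J=\{1,2\}$ and {\it type II} if $J=\{3,4\}$. Its ten labels are determined by $c$, $\nu$ and the two signs $t_k$.

\begin{lemma}\label{lem:cell}
The sum of the twenty atoms of a cell splits into two couples of weight $5|Y|$.
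\end{lemma}

\begin{proof}
Let $\kappa$ be the common value of $\kappa_k$ for $k\in J$, and let $\{x_k,x_k'\}$, $k\in J$, be the minor pairs. Choose $j_k\in\{0,1\}$ with $(-1)^{j_k}=\kappa\nu t_k$, and put
\[
B=\sum_{k\in J}h_{1-\epsilon,k}(x_k)[x_k]g_k,\qquad
B'=\sum_{k\in J}h_{1-\epsilon,k}(x_k')[x_k']g_k(\kappa\tau)^{j_k}.
\]
The four atoms of the minor pairs add up to the disjoint sum
\[
(B+\kappa\tau B+B'+\kappa\tau B')\sigma^{1-\epsilon}.
\]
By (c), we have $BB^*=|Y|$ and $BB'=[c]\sum_{k\in J}t_kg_k^2(\kappa\tau)^{j_k}$. We claim that
\[
\sum_{k\in J}t_kg_k^2(\kappa\tau)^{j_k}=-|Y|\,\tau\sum_{k=1}^4s_k\pi_k.
\]
Let $\chi$ be a character of $\langle\tau\rangle\times Y$, and let $l$ be the element of $J$ with $\chi(g_l)\ne0$. If $\chi(\tau)=\kappa$, then $\chi(\pi_l)=1$, and the two sides take the values $t_l|Y|$ and $-\kappa s_l|Y|$. If $\chi(\tau)=-\kappa$, then $\chi(\pi_k)=1$ for some $k\notin J$, and the two sides take the values $(-1)^{j_l}t_l|Y|$ and $\kappa\nu|Y|$. The values agree in both cases, so the claim holds.

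Thus $(B,B')$ satisfies \eqref{eq:BB}, and so does $(\kappa\tau B,\kappa\tau B')$. Apply Lemma~\ref{lem:basic} to each of them, using one major pair from each layer for the first and the remaining major pairs for the second.
\end{proof}

Cells alone cannot cover the layers, since the layers containing $0$ have odd size. The next lemma disposes of the point $0$. Let
\[
\Sigma=\{0,a,-a,b,-b\}.
\]

\begin{lemma}\label{lem:origin}
Let $\epsilon\in\{0,1\}$. There are signs $r_k,r_k',r_k'',r_k'''$, $1\le k\le4$, with the following property. Assume that for each $k$, the layer $(1-\epsilon,k)$ contains five disjoint pairs with labels
\begin{equation}\label{eq:five}
(a,r_k),\quad(a,r_k'),\quad(-2a,r_k''),\quad(2b,r_k'''),\quad(-2b,r_k''').
\end{equation}
Then the atoms of these twenty pairs, together with all atoms at points of $\Sigma$ in the four layers $(\epsilon,k)$, have a sum which splits into five couples of weight $5|Y|$.
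\end{lemma}

\begin{proof}
Put $S=(P+P')/2$ and $S'=(P-P')/2$. These functions take values in $\{0,1,-1\}$ and have disjoint supports. By \eqref{eq:ek},
\begin{equation}\label{eq:SS}
SS^*=|Y|,\qquad SS'=|Y|(\pi_1-\pi_2-\pi_3+\pi_4).
\end{equation}
Each $z\in W$ lies in exactly two of the layers $(\epsilon,k)$, and its two atoms add up to $\pm[z]P\sigma^\epsilon$ or $\pm[z]P'\sigma^\epsilon$. Since $P=S+S'$ and $P'=S-S'$, we can write this as a disjoint sum $(S_z+S_z')\sigma^\epsilon$, where $S_z=\pm[z]S$ and $S_z'=\pm[z]S'$. The two signs are the same for $z$ as for $-z$.

By \eqref{eq:SS} and $\tau\pi_k=\kappa_k\pi_k$, each $(B,B')=(S_z,S'_{z'})$ satisfies \eqref{eq:BB} with $c=z+z'$ and suitable signs $s_k$. We take
\[
(z,z')=(0,a),\quad(a,0),\quad(-a,-a),\quad(b,b),\quad(-b,-b).
\]
This uses each $S_z$ and each $S_z'$ with $z\in\Sigma$ exactly once. The five values of $c$ are those in \eqref{eq:five}, and the last two choices give the same signs $s_k$. Define $r_k,r_k',r_k'',r_k'''$ to be the signs for the first four choices, and apply Lemma~\ref{lem:basic} five times with $1-\epsilon$ in place of $\epsilon$.
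\end{proof}

We next show that many labels can be realized at once by pairs whose union is closed under negation. We use two kinds of lists of labels. A {\it link} of step $c$ and sign $s$ is the list
\[
(c,s),\quad(-c,s),
\]
and a {\it triangle} is a list of the form
\[
(a,s),\quad(a,s'),\quad(-2a,ss').
\]

\begin{lemma}\label{lem:place}
Let a list of labels be made up of at most nine triangles, one link of step $2b$, at most $N-29$ links of step $a$ and sign $1$, and at most $4N/5-29$ links of step $a$ and sign $-1$. Then every layer contains disjoint pairs with exactly these labels, whose union is closed under negation and does not meet $Z$.
\end{lemma}

\begin{proof}
Let $h$ be the function of the layer, and take $\Omega$ as in (P3). Note that $\Omega\cap Z=\emptyset$. If $z,z+c\in\Omega$, $c\neq 0$ and $h(z)h(z+c)=s$, then the pairs
\[
\{z+c,-z\},\qquad\{z,-z-c\}
\]
realize the link of step $c$ and sign $s$. If $z\in\Omega$ satisfies $h(z)h(z+a)=s$ and $h(z+a)h(z+2a)=s'$, then the pairs
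\[
\{z+a,-z\},\qquad\{z+2a,-z-a\},\qquad\{z,-z-2a\}
\]
realize the corresponding triangle. In each case the pairs partition $I\cup(-I)$, where $I$ is $\{z,z+c\}$ or $\{z,z+a,z+2a\}$. Since $\Omega\cap(-\Omega)=\emptyset$, it is enough to choose the sets $I\subseteq\Omega$ to be disjoint.

The proportion of $z\in\Omega$ which suit a given triangle is
\[
\frac{1+s\rho(a)+s'\rho(a)+ss'\rho(2a)}{4}\ge\frac{11}{50}.
\]
For the link of step $2b$, the proportion is $(1\pm\rho(2b))/2\ge12/25$. As $|\Omega|\ge12500$, there are at least $2750$ choices in each case, and a point already used rules out at most three of them. So the triangles and this link can be placed one after another. They use at most $29$ points of $\Omega$.

The set $\Omega$ is a union of $N$ cosets of $\langle a\rangle$, each of size $5$. The mean of $(\sum_{z\in C}h(z))^2$ over these cosets $C$ is
\[
5\big(1+\rho(a)+\rho(2a)+\rho(3a)+\rho(4a)\big)\le\frac{29}{5}.
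\]
The square is $25$ if $h$ is constant on $C$, and is at least $1$ otherwise. Hence $h$ is constant on at most $N/5$ of the cosets.

View a coset as a pentagon with edges $\{z,z+a\}$, and give each edge the sign $h(z)h(z+a)$. The number of negative edges is even, so there is always a positive edge. If $h$ is not constant on the coset, there is also a negative edge. In that case some positive edge is disjoint from some negative edge, because the five edges can be ordered cyclically so that consecutive ones are disjoint. Discard the at most $29$ cosets containing a used point. The other cosets contain pairwise disjoint edges of which at least $N-29$ are positive and at least $4N/5-29$ are negative. These realize the links of step $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Put
\[
\beta=\frac{w-25}{20}=N+30,\qquad \ell=\frac{\beta-6}{2}=\frac N2+12.
\]
By (P1) and (P2), each layer contains exactly one of the sets $\{a,-a\}$ and $\{b,-b\}$. So it has $(w-5)/2=2(5\beta+5)$ points outside $\Sigma$. We will partition these points into the pairs required by Lemma~\ref{lem:origin}, for $\epsilon=0$ and $\epsilon=1$, and cells.

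We begin by prescribing labels. For each $\epsilon\in\{0,1\}$, let $r_k,r_k',r_k'',r_k'''$ be the signs given by Lemma~\ref{lem:origin}, and ask for the following.
\begin{itemize}
\item[(i)] Pairs with the labels \eqref{eq:five} in each layer $(1-\epsilon,k)$.
\item[(ii)] Three cells of type I and three of type II on side $\epsilon$, all with $\nu=1$. For each type, the sums are $a,a,-2a$, and the minor signs $t_k$ are $r_kr_k''$, $-\kappa_kr_k'$, $-\kappa_k$, respectively.
\item[(iii)] Three more cells of type I on side $\epsilon$, all with $\nu=1$. The sums are $a,a,-2a$, and the minor signs are $1,-1,-1$, respectively.
\item[(iv)] For $j=1,\ldots,\ell$, two cells of type I on side $\epsilon$, with sums $a$ and $-a$. In both of them, all major pairs have sign $\nu_j$ and both minor pairs have sign $-\nu_j$. Here $\nu_j=-1$ for $j\le\ell/3$, and $\nu_j=1$ otherwise.
\end{itemize}

We check that in each layer these labels can be grouped as in Lemma~\ref{lem:place}. The last two labels of \eqref{eq:five} form a link of step $2b$. The first three, together with the minor pairs of (ii) in the same layer, form the two triangles
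\[
(a,r_k),\ (a,r_kr_k''),\ (-2a,r_k'')\quad\mbox{and}\quad
(a,r_k'),\ (a,-\kappa_kr_k'),\ (-2a,-\kappa_k).
\]
The minor pairs of (iii) form one triangle in each of the layers $(1-\epsilon,1)$ and $(1-\epsilon,2)$. In each of the three triples of cells in (ii) and (iii), the major pairs of the cell with sum $-2a$ all have sign $1$, by \eqref{eq:cell}. So in each layer $(\epsilon,k)$, the major pairs of such a triple form two triangles of the shape $(a,s),(a,s),(-2a,1)$. Taking both values of $\epsilon$ into account, each layer receives one link of step $2b$ and at most $2+1+6=9$ triangles.

For each $j$, the two cells in (iv) give two links of step $a$ and sign $\nu_j$ in each layer $(\epsilon,k)$. They also give one link of step $a$ and sign $-\nu_j$ in each of the layers $(1-\epsilon,1)$ and $(1-\epsilon,2)$. So the numbers of positive and of negative links of step $a$ in any layer are at most
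\[
2\ell-\lfloor\ell/3\rfloor\le\frac{5N}{6}+21\qquad\mbox{and}\qquad
\ell+\lfloor\ell/3\rfloor\le\frac{2N}{3}+16,
\]
respectively. Since $N\ge2500$, these are below the bounds of Lemma~\ref{lem:place}. Applying that lemma to each layer, we realize (i)--(iv) by disjoint pairs outside $\Sigma$.

On each side, we have now used $6+2\ell=\beta$ cells of type I and three of type II. So a layer $(\epsilon,k)$ has supplied five pairs for (i), $2(\beta+3)$ major pairs, and either $\beta$ or $3$ minor pairs, according as $k\le2$ or $k\ge3$. Its unused points outside $\Sigma$ form a set closed under negation. They therefore fall into pairs $\{z,-z\}$, all with label $(0,1)$, and the number of these pairs is
\[
\begin{cases}
(5\beta+5)-5-2(\beta+3)-\beta=2(\beta-3),&\mbox{if $k=1,2$,}\\
(5\beta+5)-5-2(\beta+3)-3=3(\beta-3),&\mbox{if $k=3,4$.}
\end{cases}
\]
Since $\kappa_3=\kappa_4=-1$, condition \eqref{eq:cell} holds for type II when all signs are $1$. So the remaining pairs make up exactly $\beta-3$ cells of type II with sum $0$ on each side.

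Every atom now belongs to exactly one of $4\beta$ cells or to one of the two applications of Lemma~\ref{lem:origin}. By Lemmas~\ref{lem:cell} and \ref{lem:origin}, $H$ splits into $8\beta+10=2w/5$ couples of weight $5|Y|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The only admissible group with $1<|X|<81$ has order $9$, and $500\cdot9-1=11\cdot409$ is not a prime power. So $|X|\ge81$. We have $q\equiv3\pmod4$ and $q+1=4w/5$. Hence $|T|=4w|Y|=5|Y|(q+1)$, and Theorem~\ref{thm:split} splits $H$ into $(q+1)/2$ couples of weight $5|Y|$. Theorem~\ref{thm:lift}, with $M=\Z_5^4\times X\times Y$, gives the difference set.
\end{proof}

Corollary~\ref{cor:main} follows by taking $X=\Z_3^4$ and an admissible group $Y$ of order $9^bt^4$.

\section*{Appendix}
Here we verify (P1)--(P3). They rest on the following lemma, whose first assertion is a form of Williamson's product theorem.

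\medskip
\noindent{\bf Lemma A.} {\it Let $(g_1,g_2,g_3,g_4)$ be a Turyn system on a group $V$, and let $(g,g')$ be $(g_1,g_2)$ or $(g_3,g_4)$. Then the supports of $g$ and $g'$ differ exactly in the element $0$. There are $(|V|-1)/4$ elements $x$ with $g(x)g'(x)=1$, and equally many with $g(x)g'(x)=-1$.}

\begin{proof}
By (c), we have $(g+g')^2=|V|$. Modulo $2$, this says that
\[
\sum_{x\in V}(g(x)+g'(x))[2x]\equiv[0].
\]
Since $|V|$ is odd, $g(x)+g'(x)$ is odd if and only if $x=0$. This is the first assertion. By (a), the coefficients of $[0]$ in $g^2+g'^2=|V|$ and $gg'=0$ give
\[
|\supp g|+|\supp g'|=|V|,\qquad\sum_{x\in V}g(x)g'(x)=0.
\]
So the two supports have $(|V|-1)/2$ common elements, and $g(x)g'(x)$ takes each sign on half of them.
\end{proof}

Property (P1) is Lemma~A for the system $(h_k)$ on $W$.

For the other two properties, let $(f_k)$ and $(g_k)$ be the systems on $Z$ and $X$ used in \eqref{eq:product}. Exactly one of $g_1(0)$ and $g_2(0)$ is nonzero, so the restriction of $h_1$ to $Z$ is $\pm f_1$ or $\pm f_4$. By Lemma~A, its support contains half of the nonzero elements of $Z$. The other half lies in $\supp h_4$ by (b). This proves (P2).

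We prove (P3) for $h=h_1=f_1g_1+f_4g_2$. The other cases are identical, with $(g_3,g_4)$ in place of $(g_1,g_2)$ and $f_2,f_3$ in place of $f_1,f_4$ where \eqref{eq:product} requires it. Let $\Delta$ contain one element from each set $\{x,-x\}$ with $g_1(x)g_2(x)\ne0$, and put $\Omega=Z\times\Delta$. By Lemma~A, we have $0\notin\Delta$ and $|\Delta|=(|X|-1)/4$. Thus $\Omega\cap(-\Omega)=\emptyset$ and $|\Omega|=5N$.

The restriction of $h$ to $Z\times\{x\}$ is $\pm(f_1+f_4)$ for half of the $x\in\Delta$, and $\pm(f_1-f_4)$ for the other half. These functions have no zeros, so $\Omega\subseteq\supp h$. By (a), it also follows that $625\rho(c)$ is the coefficient of $[c]$ in
\[
\frac{(f_1+f_4)^2+(f_1-f_4)^2}{2}=f_1^2+f_4^2.
\]
For $c\ne0$, this coefficient is $\pm25$ by Proposition~\ref{prop:turyn}~(1). Hence $\rho(c)=\pm1/25$.

\begin{thebibliography}{99}

\bibitem{Ch97} Y. Q. Chen, On the existence of abelian Hadamard difference sets and a new family of difference sets, {\it Finite Fields Appl.} {\bf 3} (1997), 234--256.

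\bibitem{DJ} J. A. Davis, J. Jedwab, A survey of Hadamard difference sets, in: {\it Groups, Difference Sets, and the Monster}, de Gruyter, Berlin, 1996, 145--156.

\bibitem{D85} J. F. Dillon, Variations on a scheme of McFarland for noncyclic difference sets, {\it J. Combin. Theory Ser. A} {\bf 40} (1985), 9--21.

\bibitem{ET} M. van Eupen, V. D. Tonchev, Linear codes and the existence of a reversible Hadamard difference set in $\Z_2\times\Z_2\times\Z_5^4$, {\it J. Combin. Theory Ser. A} {\bf 79} (1997), 161--167.

\bibitem{I} J. E. Iiams, On difference sets in groups of order $4p^2$, {\it J. Combin. Theory Ser. A} {\bf 72} (1995), 256--276.

\bibitem{LN97} R. Lidl, H. Niederreiter, {\it Finite Fields}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{M73} R. L. McFarland, A family of difference sets in non-cyclic groups, {\it J. Combin. Theory Ser. A} {\bf 15} (1973), 1--10.

\bibitem{M89} R. L. McFarland, Difference sets in abelian groups of order $4p^2$, {\it Mitt. Math. Sem. Giessen} {\bf 192} (1989), 1--70.

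\bibitem{M90} R. L. McFarland, Sub-difference sets of Hadamard difference sets, {\it J. Combin. Theory Ser. A} {\bf 54} (1990), 112--122.

\bibitem{MX} K. Momihara, Q. Xiang, Generalized constructions of Menon-Hadamard difference sets, arXiv:1905.08470.

\bibitem{RX} D. K. Ray-Chaudhuri, Q. Xiang, New necessary conditions for abelian Hadamard difference sets, {\it J. Statist. Plann. Inference} {\bf 62} (1997), 69--79.

\bibitem{Sc} B. Schmidt, Nonexistence of Hadamard difference sets in groups of order $4p^2$ with $p\equiv3\pmod4$, $p\ge7$, arXiv:2610.37417.

\bibitem{SW} J. Seberry, A. L. Whiteman, New Hadamard matrices and conference matrices obtained via Mathon's construction, {\it Graphs Combin.} {\bf 4} (1988), 355--377.

\bibitem{Sm} K. W. Smith, Non-abelian Hadamard difference sets, {\it J. Combin. Theory Ser. A} {\bf 70} (1995), 144--156.

\bibitem{T84} R. J. Turyn, A special class of Williamson matrices and difference sets, {\it J. Combin. Theory Ser. A} {\bf 36} (1984), 111--115.

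\bibitem{WX97} R. M. Wilson, Q. Xiang, Constructions of Hadamard difference sets, {\it J. Combin. Theory Ser. A} {\bf 77} (1997), 148--160.

\bibitem{X} M.-Y. Xia, Some infinite classes of special Williamson matrices and difference sets, {\it J. Combin. Theory Ser. A} {\bf 61} (1992), 230--242.

\bibitem{XC} Q. Xiang, Y. Q. Chen, On Xia's construction of Hadamard difference sets, {\it Finite Fields Appl.} {\bf 2} (1996), 87--95.

\end{thebibliography}

\end{document}
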